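# Matching-Based Combinatorial Contracts Are Hard, but Subexponential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dütting, Feldman and Gal-Tzur showed that contracts with matching-based rewards can have $n^{\Omega(\log n)}$ critical values. They asked whether an optimal contract can nevertheless be computed in polynomial time. We answer negatively under standard assumptions: under the Exponential Time Hypothesis, no algorithm runs in time $n^{o(\log n)}$. We also prove, unconditionally, that the number of critical values is at most $2^{\tilde O(\sqrt n)}$, which gives a subexponential exact algorithm. The upper bound holds for parametric matroid intersection with arbitrary real weights. It improves the bound on planar shadows of the $r\times r$ Birkhoff polytope from $2^{O(r)}$ to $2^{\tilde O(\sqrt r)}$.

## 1. Introduction

A *matching-based instance* [1] is a bipartite graph with $n$ edges. Each edge has a reward $f_e\ge0$ and a cost $c_e\ge0$. For an edge set $S$, let $f(S)\le 1$ be the largest total reward of a matching contained in $S$, and let $c(S)=\sum_{e\in S}c_e$.

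Given a contract $\alpha\in[0,1]$, the agent chooses a set $S_\alpha$ maximizing $\alpha f(S)-c(S)$, breaking ties toward larger reward. The principal wants to maximize
$$U(\alpha)=(1-\alpha)f(S_\alpha).$$
The agent's optimal utility is the maximum of $\sum_{e\in M}(\alpha f_e-c_e)$ over matchings $M$. The breakpoints of this convex function of $\alpha$ are the *critical values*.

### Previous results

**Lower bound.** The main technical theorem of Dütting, Feldman and Gal-Tzur [1] gives instances with $n^{\Omega(\log n)}$ critical values. It builds on the parametric shortest path bounds of Carstensen [2] and Mulmuley and Shah [3]. It rules out efficient enumeration of the critical values, but not other algorithms, and [1] leaves the complexity of the problem open.

**Hardness in other settings.** The NP-hardness for submodular rewards in [4] relies on the agent's own problem being hard. The exponential lower bound in [5] is an oracle bound. Klimm, Lippke and Warode [6] recently recalled the question of [1] and proved NP-hardness in a different model, with continuous effort and quadratic costs. None of these results covers matching-based instances.

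**Upper bounds.** An optimal contract can be computed in time polynomial in the input size and the number of critical values [1], by the Eisner–Severance method. The best bound on that number that I know of is $2^{O(r)}$, for graphs with $r$ vertices per side. It follows from Hrubeš and Yehudayoff [7]. They place the maximum number of vertices of a planar projection of the Birkhoff polytope between $2^{\Omega(\log^2r)}$ and $2^{O(r)}$, and leave its growth open. The contract problem also has an FPTAS [4, 8].

### New results

The first theorem extends the lower bound of [1] from enumeration to all algorithms. ETH denotes the Exponential Time Hypothesis.

**Theorem 1.** *Consider matching-based instances with $n$ edges and maximum degree $3$, whose rewards and costs have a common denominator $2^{O(\log^2n)}$.*

1. *Under ETH, no algorithm computes an optimal contract in time $n^{o(\log n)}$.*
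2. *Under ETH, no algorithm computes a $(1-\varepsilon)$-optimal contract in time $n^{O(1)}(1/\varepsilon)^{o(1)}$.*
3. *Unless $\mathrm{FPT}=\mathrm{W}[1]$, no algorithm computes an optimal contract in polynomial time.*

Part 1 is tight for this class. The function $f$ takes only $n^{O(\log n)}$ values, so enumeration runs in time $n^{O(\log n)}$.

The second theorem is unconditional. For a vector $w$ and a set $I$, write $w(I)=\sum_{e\in I}w_e$.

**Theorem 2.** *Take two matroids on an $n$-element set $E$ whose common independent sets have size at most $r$, where $4\le r\le n$. Let $\mathcal F\ne\emptyset$ consist of all common independent sets, or of all those of one fixed size. For any $a,b\in\mathbb R^E$, the function*
$$\varphi(\lambda)=\max_{I\in\mathcal F}\big(a(I)+\lambda b(I)\big)$$
*has at most $n^{O(\sqrt{r\log r\log\log r})}$ breakpoints.*

Bipartite matchings are the common independent sets of two partition matroids. This gives the following.

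**Corollary 3.** *A matching-based instance with at most $r$ vertices per side has at most*
$$2^{O(\sqrt r\,\log^{3/2}r\,\sqrt{\log\log r})}$$
*critical values. An optimal contract can be computed in this time, up to a factor polynomial in the input size. The same bound holds for the number of vertices of any planar projection of the $r\times r$ Birkhoff polytope.*

For the last statement, note that each vertex of a polygon is the unique maximizer in direction $(1,\lambda)$ or $(-1,\lambda)$ for an open interval of $\lambda$. So two applications of Theorem 2 to perfect matchings suffice.

The abstract of [1] describes the number of critical values as exponential. Corollary 3 shows that it cannot be $2^{\Omega(n)}$.

## 2. Hardness

We reduce from binary constraint satisfaction. The input consists of integers $m,q\ge2$ and relations $R_{ik}\subseteq[q]^2$ for $1\le i<k\le m$, where $[q]=\{1,\dots,q\}$. For $x\in[q]^m$, let $\operatorname{viol}(x)$ count the pairs $i<k$ with $(x_i,x_k)\notin R_{ik}$. The question is whether some $x$ has $\operatorname{viol}(x)=0$.

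We build a parametric problem, minimizing $A(u)-\lambda B(u)$, whose optimum spells out the digits of $\lambda$. This idea comes from [2, 3]. We also make the optimal value of $B$ track $\lambda$ so closely that $B-\lambda$ is positive only if the input is satisfiable. This step is related to the equal-revenue instances of [5] and the "combs" of [6]. Finally, we turn $B-\lambda$ into the principal's utility.

### 2.1 The parametric problem

Set $\beta=16q2^m$ and $Q_i=\beta^{2(m+1-i)}$ for $1\le i\le m+1$. For $i\le m$, set
$$W_i=Q_i/\beta=\beta Q_{i+1},\qquad \Lambda_i=Q_i-(2^{m+1-i}-1)W_i .$$
Set $\Lambda_{m+1}=1$. Then $0<\Lambda_i\le Q_i$ for all $i$.

**Variables.** There are $m+1$ disjoint blocks of variables. Block $j$ has variables $u_p$ for $0\le p<2^{j-1}$. We omit the block index from the notation.

- The variable $u_0$ is the *leader* and has *level* $j$. It ranges over $\{0,\dots,q\}$ if $j\le m$, and over $\{0,1\}$ if $j=m+1$. Its weight is $\omega_0=\Lambda_j$.
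- A variable $u_p$ with $p\ge1$ is a *reader*. Its level is the number $i=i(p)$ for which $p$ is an odd multiple of $2^{i-1}$. It ranges over $[q]$ and has weight $\omega_p=W_i$.

Let $B(u)$ be the sum of $\omega_pu_p$ over all variables of all blocks. There are $\sum_{j>i}2^{j-1-i}=2^{m+1-i}-1$ readers of level $i$. Hence
$$\text{the weights of all variables of level } i \text{ sum to } Q_i. \tag{1}$$

**Couplings.** In block $j$, put $\omega_{2^{j-1}}=0$. For a reader at position $p$ with level $i$, define
$$\gamma_p=Q_i\big(\omega_{p-2^{i-1}}-\omega_{p+2^{i-1}}\big).$$
Both subscripts are multiples of $2^i$, so both weights lie in $[0,Q_{i+1}]$. Therefore
$$|\gamma_p|\le Q_iQ_{i+1}. \tag{2}$$
If $u_p$ has level greater than $l$, then $p$ is a multiple of $2^l$, and the following sum within its block telescopes:
$$\sum_{p'>p,\ i(p')=l}\gamma_{p'}=Q_l\,\omega_p. \tag{3}$$

**Costs.** Let $A(u)$ be the sum over the blocks $j$ of
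$$h_j+\sum_{p\ge1}\Big(\tfrac12W_{i(p)}Q_{i(p)}u_p^2+\gamma_pu_p(u_0+\dots+u_{p-1})\Big),$$
where
$$h_j=\tfrac12\Lambda_j\big(Q_ju_0(u_0+1)+Q_{j+1}u_0\big)\quad(j\le m),\qquad h_{m+1}=u_0\big(\tfrac12+V\big).$$
Here $V$ counts the pairs $1\le i<k\le m$ for which, in block $m+1$,
$$(u_{2^{k-1}+2^{i-1}},\,u_{2^{k-1}})\notin R_{ik}.$$
These two readers have levels $i$ and $k$ respectively.

A *minimizer at $\lambda$* is an assignment $u$ minimizing $A(u)-\lambda B(u)$.

### 2.2 The minimizers

For $x\in[q]^k$ with $0\le k\le m$, define the residuals
$$\theta_i=\lambda-\sum_{l\le i}Q_lx_l\qquad(0\le i\le k).$$
Call $x$ a *prefix of $\lambda$* if $|\theta_i|\le Q_i/4$ for all $1\le i\le k$. The empty sequence is always a prefix.

**Lemma 4.** *If $x\in[q]^k$ is a prefix of $\lambda$, then in every minimizer at $\lambda$, every reader of level $i\le k$ equals $x_i$.*

*Proof.* We use induction on $i$. Take a minimizer and a reader $u_p$ of level $i$. Vary $t=u_p$ while keeping all other variables fixed.

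By the induction hypothesis and (3), the later readers of level $l<i$ in the same block contribute $tW_iQ_lx_l$. So, up to an additive constant, the objective is
$$W_i\big(\tfrac12Q_it^2-\theta_{i-1}t\big)+\eta t+h_j,$$
where
$$\eta=\gamma_p(u_0+\dots+u_{p-1})+\sum_{p'>p,\ i(p')\ge i}\gamma_{p'}u_{p'}.$$
By (2), $|\eta|\le q2^mQ_iQ_{i+1}$. The term $h_j$ varies by at most $m^2$ as $t$ varies.

Since $\theta_{i-1}=Q_ix_i+\theta_i$, the first term equals
$$W_i\big(\tfrac12Q_i(t-x_i)^2-\theta_i(t-x_i)\big)$$
up to a constant. Suppose $d=|t-x_i|\ge1$. Replacing $t$ by $x_i$ lowers the objective by at least
$$d\big(\tfrac14W_iQ_i-|\eta|\big)-m^2\ \ge\ dQ_iQ_{i+1}\big(\tfrac14\beta-q2^m\big)-m^2>0.$$
This contradicts minimality. ∎

Now suppose $x\in[q]^{j-1}$ is a prefix of $\lambda$, and consider the leader of block $j$ in a minimizer. By Lemma 4 and (3), the part of the objective depending on it is $h_j-\Lambda_j\theta_{j-1}u_0$.

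For $j\le m$, raising this leader from $y-1$ to $y$ therefore changes the objective by
$$\Lambda_j\big(Q_jy+\tfrac12Q_{j+1}-\theta_{j-1}\big). \tag{4}$$
For $j=m+1$, raising it from $0$ to $1$ changes the objective by
$$\tfrac12+\operatorname{viol}(x)-\theta_m. \tag{5}$$

**Lemma 5.** *For $x\in[q]^m$, let $\lambda_x=\sum_{i\le m}Q_ix_i+\frac34$. Every minimizer at $\lambda_x$ has*
$$B=\begin{cases}\lambda_x+\frac14&\text{if }\operatorname{viol}(x)=0,\\[2pt] \lambda_x-\frac34&\text{otherwise.}\end{cases}$$

*Proof.* For $1\le j\le m$ we have
$$\tfrac12Q_{j+1}<\theta_j\le2qQ_{j+1}\le \tfrac14 Q_j.$$
So $x$ is a prefix, and all readers of level $j$ equal $x_j$.

Expression (4) equals $\Lambda_j\big(Q_j(y-x_j)+\frac12Q_{j+1}-\theta_j\big)$. It is negative for $y\le x_j$ and positive for $y>x_j$. Hence the leader of block $j$ also equals $x_j$.

Since $\theta_m=\frac34$, (5) shows that the last leader is $1$ exactly when $\operatorname{viol}(x)=0$. Now apply (1). ∎

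The next lemma also covers values of $\lambda$ that encode no assignment.

**Lemma 6.** *If the input is unsatisfiable and $\lambda\ge Q_1/2$, then every minimizer at $\lambda$ has $B\le\lambda$.*

*Proof.* Fix a minimizer. Let $B_{\ge j}$ be the contribution to $B$ of the variables of level at least $j$. We prove the following by downward induction on $j$:

> If $x\in[q]^{j-1}$ is a prefix of $\lambda$ and $\theta_{j-1}\ge Q_j/2$, then $B_{\ge j}\le\theta_{j-1}$.

The case $j=1$ is the lemma. Let $y$ be the value of the leader of block $j$.

For $j=m+1$ we have $B_{\ge j}=y$. The claim is clear if $y=0$. If $y=1$, then (5) gives $\theta_m\ge\frac12+\operatorname{viol}(x)\ge\frac32$.

Let $j\le m$. Bounding the other variables by $q$ gives
$$B_{\ge j}\le Q_jy+q2^mW_j+2qQ_{j+1}\le Q_jy+Q_j/4.$$
So we are done if $\theta_{j-1}\ge Q_jy+Q_j/4$. This includes the case $y=0$.

Otherwise $y\ge1$, and (4) is nonpositive by minimality. Thus
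$$\tfrac12Q_{j+1}\le\theta_{j-1}-Q_jy<\tfrac14 Q_j.$$
So $(x,y)$ is a prefix to which the induction hypothesis applies. By Lemma 4, all readers of level $j$ equal $y$. Using (1),
$$B_{\ge j}=Q_jy+B_{\ge j+1}\le Q_jy+\theta_j=\theta_{j-1}.\qquad∎$$

### 2.3 From assignments to perfect matchings

Order the variables block by block, and by position within each block. Build a layered acyclic digraph from a source $s$ to a sink $t$, with one layer of arcs per variable. A vertex inside a block records three numbers:

- the value of the block's leader;
- the sum of the values chosen so far in the block;
- the value at the most recent position that is a power of two, if there is one.

An arc chooses the value of the next variable and updates the record. The record is erased between blocks. The $s$–$t$ paths then correspond bijectively to the assignments.

Each term of $A$ and $B$ depends only on one variable and the record preceding it. For the term of $u_0V$ indexed by $(i,k)$, this holds because $2^{k-1}<2^{k-1}+2^{i-1}<2^k$. We can therefore label the arcs with numbers $a_e\in\frac12\mathbb Z$ and $b_e\in\mathbb Z_{\ge0}$ whose sums along the path of $u$ are $A(u)$ and $B(u)$.

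Replace each vertex by a binary in-tree and a binary out-tree with a common root. Give the tree arcs zero labels, and attach each original arc at its own leaves. The digraph is now simple, with in-degrees and out-degrees at most $2$.

Next apply the standard transformation to a bipartite graph, also used in [1]. Create a left vertex $v^+$ for each $v\ne t$ and a right vertex $v^-$ for each $v\ne s$. Each arc $vw$ becomes an edge $v^+w^-$ with the same labels. For each $v\ne s,t$, add an edge $v^+v^-$ with zero labels.

The arcs selected by a perfect matching give each inner vertex equal in-degree and out-degree, at most $1$. By acyclicity, they form a single $s$–$t$ path. Conversely, each such path extends uniquely to a perfect matching. So perfect matchings correspond to assignments, with the same values of $A$ and $B$.

The bipartite graph has maximum degree $3$. Its number $n$ of edges satisfies
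$$\max(2^m,q)\le n\le(2^mq)^{O(1)}.$$

### 2.4 The contract instance

Let $\nu$ be the number of vertices per side, and let $\lambda_0=Q_1/2$. Let $K$ be the least nonnegative integer such that
$$d_e:=a_e-\lambda_0b_e+K>0\quad\text{for every edge } e.$$
Let $F$ be the least integer exceeding both $\sum_e(b_e+d_e)$ and $32q^2Q_1^2$, and put $T=\nu F$. Define
$$f_e=F+b_e,\qquad c_e=\frac{f_e}{2}+\frac{d_e}{2T}.$$

Dividing all rewards and costs by $2T$ ensures $f(S)\le1$ and changes neither best responses nor optimal contracts. The resulting numbers have common denominator
$$8T^2=\beta^{O(m)}=2^{O(\log^2n)}.$$
We work with the unscaled numbers.

**Lemma 7.** *If the input is satisfiable, then $2\max_\alpha U(\alpha)\ge T+\lambda_0+\frac18$. Otherwise $2\max_\alpha U(\alpha)\le T+\lambda_0$.*

*Proof.* Costs are positive, so every best response is a matching. Write $\alpha=\frac12+\frac{\mu}{2T}$ with $\mu\in[-T,T]$, and put $\lambda=\lambda_0+\mu$. Then
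$$2T(\alpha f_e-c_e)=\mu f_e-d_e. \tag{6}$$

If $\mu\le0$, every edge has negative utility, so $U(\alpha)=0$. Assume from now on that $\mu>0$.

If the best response is not perfect, its reward is at most $T-F+\sum_eb_e<T$. In that case $2U(\alpha)\le T$.

For a perfect matching, the sum of (6) is $\mu T-\nu K-(A-\lambda B)$. So a perfect best response is a minimizer at $\lambda$, and it gives
$$2U(\alpha)=\Big(1-\frac\mu T\Big)(T+B)=T+\lambda_0+(B-\lambda)-\frac{\mu B}{T}. \tag{7}$$
Lemma 6 now proves the unsatisfiable case.

If $\mu\ge1$, the best response is perfect. Indeed, the sum of (6) over any perfect matching exceeds that over any non-perfect matching by at least
$$\mu\Big(F-\sum_eb_e\Big)-\sum_ed_e>0.$$
For a satisfying assignment $x$, take $\mu=\lambda_x-\lambda_0\in[1,2qQ_1]$. By Lemma 5, $B-\lambda=\frac14$ and $B\le2qQ_1$. So $\mu B/T\le\frac18$, and (7) gives the claim. ∎

### 2.5 Proof of Theorem 1

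The construction takes time $(2^mq)^{O(1)}$. The utility of a given contract can be evaluated in polynomial time by weighted matching. By Lemma 7, a $(1-\varepsilon)$-optimal contract with $\varepsilon=1/(16T)$ therefore decides satisfiability.

Under ETH, 3-colorability of $N$-vertex graphs cannot be decided in time $2^{o(N)}$ [9]. Pad such a graph with isolated vertices and split its vertices into $m=\lceil\sqrt N\rceil$ groups of size $m$. Let $q=3^m$, and identify $[q]$ with the colorings of one group. Let $R_{ik}$ contain the pairs of colorings that are proper on the union of groups $i$ and $k$.

This input is satisfiable exactly when the graph is 3-colorable. We have $n=2^{\Theta(m)}$ and $1/\varepsilon=2^{O(m^2)}$. An algorithm as in part 1 or part 2 would thus decide 3-colorability in time $2^{o(m^2)}=2^{o(N)}$.

For part 3, let every $R_{ik}$ be the adjacency relation of a given $q$-vertex graph. A polynomial-time contract algorithm would decide $m$-Clique in time $2^{O(m)}q^{O(1)}$, which implies $\mathrm{FPT}=\mathrm W[1]$. ∎

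By Lemma 5, the contracts corresponding to the $q^m$ values $\lambda_x$ induce distinct rewards. With $q=3^m$, the construction therefore also recovers the $n^{\Omega(\log n)}$ bound of [1].

## 3. The subexponential upper bound

Short exchange cycles have few possible weights, so they change sign at relatively few values of $\lambda$. We show that, away from these values, an optimal solution remains optimal on a whole interval once we force $\tilde O(\sqrt r)$ of its elements. The interval and the forced elements then give a short description of each breakpoint.

### 3.1 From short cycles to all cycles

The following lemma is the main step. Its proof combines Seymour's ball-growing argument [10] with repeated removal of a heaviest arc, in the spirit of Tardos's algorithm [11]. Cycles are directed and simple. Loops and parallel arcs are allowed.

**Lemma 8.** *Let $r\ge4$ and $\rho\ge1$ be integers, and put $L=4\rho+1$. Let $D$ be a digraph on at most $r$ vertices with real arc weights $\ell$ and $g$. Suppose that $\ell(C)\ge0$ for every cycle $C$, and that*
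$$|g(C)|\le\frac{\ell(C)}{2rL}\quad\text{for every cycle $C$ with at most $L$ arcs.}$$
*Then there is a vertex set $S$ with*
$$|S|\le\frac{2r\ln r\,\ln\log_2r}{\rho}$$
*such that $|g(C)|\le\ell(C)$ for every cycle $C$ of $D-S$.*

*Proof.* Put $\delta=(\ln\log_2r)/\rho$. If $\delta\ln r>1$, take $S$ to be all the vertices. So assume $\delta\ln r\le1$.

There is no $\ell$-negative cycle, so vertex potentials let us assume $\ell\ge0$ on every arc. This does not change the weight of any closed walk.

Call a cycle *bad* if $|g(C)|>\ell(C)$. Start with $H=D$ and $S=\emptyset$. We maintain the invariant that every bad cycle meets $S$ or lies in $H$. While $H$ has a cycle, take a strong component $K$ of $H$ that contains an arc. Distances below count arcs within $K$, and $|K|$ is its number of vertices.

**Case 1: all distances in $K$ are at most $2\rho$.** Let $e$ be an arc of $K$ maximizing $\ell$. Any closed walk $W$ in $K$ with at most $L$ arcs decomposes into cycles with at most $L$ arcs. Hence
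$$|g(W)|\le\frac{\ell(W)}{2rL}\le\frac{\ell(e)}{2r}. \tag{8}$$

Fix $z\in K$. For each $v\in K$, choose a path $P_v$ from $z$ to $v$ and a path $P'_v$ from $v$ to $z$, each with at most $2\rho$ arcs. Every cycle $C$ in $K$ satisfies
$$g(C)=\sum_{e'=(u,v)\in C}g(P_u\,e'\,P'_v)-\sum_{v\in C}g(P_vP'_v).$$
The right side involves at most $2r$ closed walks, each with at most $L$ arcs. By (8), $|g(C)|\le\ell(e)$.

If $C$ contains $e$, then $\ell(e)\le\ell(C)$, so $C$ is not bad. We may therefore delete $e$ from $H$ and keep the invariant.

**Case 2: the distance from some $u$ to some $v$ in $K$ exceeds $2\rho$.** The out-ball of radius $\rho$ around $u$ and the in-ball of radius $\rho$ around $v$ are disjoint. One of them has at most $|K|/2$ vertices. By symmetry, assume it is the out-ball.

Let $X_i$ be the out-ball of radius $i$ around $u$, and put $y_i=\ln(|K|/|X_i|)$. Then
$$\ln r\ge y_0\ge\dots\ge y_\rho\ge\ln2.$$
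Since $y_0/y_\rho\le\log_2r=e^{\delta\rho}$, some $i<\rho$ has $y_{i+1}\ge e^{-\delta}y_i\ge(1-\delta)y_i$. For this $i$,
$$\ln\frac{|X_{i+1}|}{|X_i|}\le\delta y_i\le1.$$
Using $e^t-1\le2t$ on $[0,1]$, we get
$$|X_{i+1}\setminus X_i|\le2\delta\,y_i|X_i|. \tag{9}$$
Add $X_{i+1}\setminus X_i$ to $S$ and delete it from $H$. This set is nonempty because $K$ is strongly connected. The invariant is preserved.

**The size of $S$.** Every step deletes an arc or a vertex, so the process ends with $H$ acyclic. At that point $S$ meets every bad cycle.

Let $\Phi=\sum_{v\in H}\ln|K(v)|$, where $K(v)$ is the current strong component of $v$. Initially $\Phi\le r\ln r$. It is nonnegative and never increases.

After a step of Case 2, the strong component of each vertex of $X_i$ lies inside $X_i$. So $\Phi$ drops by at least $y_i|X_i|$. Summing (9) over all steps gives $|S|\le2\delta r\ln r$. ∎

### 3.2 Two standard tools

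Let $\mathcal I_1,\mathcal I_2$ be the families of independent sets of the two matroids. For $I\in\mathcal I_1\cap\mathcal I_2$, define the *exchange digraph* $D(I)$ on vertex set $I$. For each $x,x'\in I$ and $y\notin I$ with
$$I-x+y\in\mathcal I_1\quad\text{and}\quad I-x'+y\in\mathcal I_2,$$
it has an arc from $x$ to $x'$ labelled $y$. Given $w\in\mathbb R^E$, this arc has *$w$-length* $w_x-w_y$.

**Fact 9** (Schrijver [12, §41.3]). *The set $I$ has maximum $w$-weight among the common independent sets of size $|I|$ if and only if $D(I)$ has no cycle of negative $w$-length.*

The usual statement uses a bipartite exchange digraph on $E$. Our digraph replaces each path $x\to y\to x'$ by an arc, which preserves the existence of a negative closed walk.

For $S\subseteq I$, contract $S$ in both matroids. The exchange digraph of $I\setminus S$ is then exactly $D(I)-S$. So Fact 9 gives:

> **(∗)** If $D(I)-S$ has no cycle of negative $w$-length, then $I$ has maximum $w$-weight among the common independent sets of size $|I|$ that contain $S$.

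The second tool removes any dependence on the sizes of the numbers. It is a weak form of a lemma of Goemans (see Radzik [13]), and we include a proof.

**Lemma 10.** *For any $v\in\mathbb R^n$, the quantity $\lfloor\log_2|v\cdot z|\rfloor$ takes $O(n^2\log n)$ values as $z$ ranges over the vectors in $\{0,\pm1\}^n$ with $v\cdot z\ne0$.*

*Proof.* Choose $z_1,\dots,z_n\in\{0,\pm1\}^n$ greedily, with $z_k$ minimizing $|v\cdot z|$ outside the span of $z_1,\dots,z_{k-1}$. The values $|v\cdot z_k|$ are nondecreasing in $k$.

Given $z\ne0$, let $k$ be least such that $z$ lies in the span of $z_1,\dots,z_k$. By Cramer's rule, its coefficients have absolute value at most $n!$. Together with the greedy choice, this gives
$$|v\cdot z_k|\le|v\cdot z|\le n\cdot n!\,|v\cdot z_k|.$$
So the nonzero values lie in at most $n$ ranges, each meeting $O(n\log n)$ dyadic scales. ∎

### 3.3 Proof of Theorem 2

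Write $w_\lambda=a+\lambda b$. Put
$$\rho=\Big\lceil\sqrt{r\ln r\,\ln\log_2r}\,\Big\rceil,\qquad L=4\rho+1.$$
With this choice, the set in Lemma 8 has size at most $2\rho$. Define
$$Z=\{0\}\cup\Big\{-\frac{a\cdot z}{b\cdot z}\ :\ z\in\mathbb Z^E,\ \|z\|_1\le2L,\ b\cdot z\ne0\Big\}.$$
Then $|Z|\le1+(2n+1)^{2L}=n^{O(\rho)}$. It remains to count the breakpoints $\lambda\notin Z$.

**Step 1: assign an interval to $\lambda$.** Let $\zeta$ be a point of $Z$ nearest to $\lambda$, and put $k=\lfloor\log_2|\lambda-\zeta|\rfloor$. Divide $[\zeta-2^{k+1},\zeta+2^{k+1}]$ into $8rL$ equal closed intervals, and let $J$ be one that contains $\lambda$. Its length satisfies
$$0<|J|\le\frac{|\lambda-\zeta|}{2rL}. \tag{10}$$

Few intervals arise in this way. Since $\lambda$ is a breakpoint, two sets with different slopes are optimal at $\lambda$. The difference $z\in\{0,\pm1\}^E$ of their indicator vectors has $w_\lambda\cdot z=0$ and $b\cdot z\ne0$. Hence
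$$|\lambda-\zeta|=\frac{|w_\zeta\cdot z|}{|b\cdot z|}.$$
Apply Lemma 10 to $w_\zeta$ and to $b$. For each $\zeta$, there are only $O(n^4\log^2n)$ possible values of $k$. So there are $n^{O(\rho)}$ possible intervals $J$ in total.

**Step 2: assign a small set to $\lambda$.** Choose $I\in\mathcal F$ that is optimal at $\lambda$ and immediately to its right. Then $b(I)$ is the right derivative of $\varphi$ at $\lambda$.

On $D(I)$, let $\ell$ be the $w_\lambda$-length, and let $g$ be $|J|$ times the $b$-length. By Fact 9, no cycle has negative $\ell$-length.

For a cycle $C$ with at most $L$ arcs, there is an integer vector $z$ with $\|z\|_1\le2L$ such that
$$\ell(C)=w_\lambda\cdot z,\qquad g(C)=|J|\,(b\cdot z).$$
If $b\cdot z=0$, then $g(C)=0$. Otherwise the root of $\mu\mapsto w_\mu\cdot z$ belongs to $Z$, and (10) gives
$$\ell(C)=|w_\lambda\cdot z|\ge|b\cdot z|\,|\lambda-\zeta|\ge2rL\,|g(C)|.$$

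Lemma 8 therefore provides $S\subseteq I$ with $|S|\le2\rho$ such that $|g(C)|\le\ell(C)$ for every cycle $C$ of $D(I)-S$.

**Step 3: the triple $(J,S,|I|)$ determines $\lambda$.** For any $\mu\in J$, each cycle $C$ of $D(I)-S$ has $w_\mu$-length at least $\ell(C)-|g(C)|\ge0$. By (∗),
$$w_\mu(I)=\max\big\{w_\mu(I'):\ I'\in\mathcal I_1\cap\mathcal I_2,\ S\subseteq I',\ |I'|=|I|\big\}\quad\text{for all }\mu\in J.$$
The function on the right depends only on $S$ and $|I|$. Since $J$ has positive length, the triple determines the slope $b(I)$. Distinct breakpoints of the convex function $\varphi$ have distinct right derivatives, so the triple determines $\lambda$.

There are at most $n^{O(\rho)}\cdot(n+1)^{2\rho}\cdot(r+1)=n^{O(\rho)}$ triples. This proves Theorem 2. ∎

## 4. What remains open

The maximum number of critical values now lies between $2^{\Omega(\log^2n)}$ and $2^{\tilde O(\sqrt n)}$. This paper does not close that gap, and it does not prove NP-hardness. The two questions are linked: a quasi-polynomial bound on the number of critical values would rule out NP-hardness unless NP has quasi-polynomial-time algorithms.
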